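\documentclass[10pt,twocolumn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=0.85in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Cyc{\mathrm{Cyc}}
\newcommand\Symn{\mathrm{Sym}_n}
\newcommand\supp{\operatorname{supp}}

\title{A Simpler Group-theoretic Algorithm for Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cohn, Kleinberg, Szegedy, and Umans proved that wreath product
groups achieve matrix multiplication exponent $2.41$. We give a
one-page proof of their theorem, in which three subsets of a wreath
product are written down and the triple product property is checked
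directly. It needs no progression-free sets, hashing, or
degenerations of tensors. The groups achieve exponents tending to
$3\log 4/\log 6<2.3212$, a bound recently obtained by tensor methods
from OpenAI's separation argument, whose central idea we adapt.
\end{abstract}

\section{Introduction}

How many arithmetic operations it takes to multiply two $n\times n$
matrices is a basic open question in algebraic complexity. The
\emph{exponent} $\omega$ is the infimum of the numbers $w$ for which
$O(n^w)$ operations suffice. Strassen showed that $\omega<2.81$
\cite{S69} and later that $\omega<2.48$ \cite{S87}, and Coppersmith
and Winograd \cite{CW} reached $2.376$. Their bound moved only in
the third decimal place until 2026, when two preprints of OpenAI
\cite{O1,O2} lowered it to $9/4$.

Cohn and Umans \cite{CU} showed that one can bound $\omega$ by
exhibiting a finite group with small character degrees and three
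large subsets having the \emph{triple product property}. They left
open whether any group gives a bound below $3$. The main theorem of
Cohn, Kleinberg, Szegedy, and Umans \cite{CKSU} is that such groups
exist, and that wreath products of abelian groups with symmetric
groups achieve exponent $2.41$.

The proof of that theorem has several stages. It starts with the
progression-free sets of Salem and Spencer \cite{SS}. The random
hashing argument of \cite{CW} turns these into uniquely solvable
puzzles of optimal size; this step is quoted in \cite{CKSU} and
written out in \cite[Appendix~A]{FK}. The puzzles are then made
local, combined with a chart to give many triples of subsets of an
abelian group, and finally lifted to a wreath product.

In this paper we keep the last stage and replace all the others with
a direct construction. Its verification rests on two facts: a
permutation that maps a finite set into itself maps it onto itself,
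and adding a nonzero orthogonal vector to a vector makes it longer.
The resulting exponents tend to $3\log 4/\log 6=2.3211\ldots$. This
is below both the $2.41$ proved in \cite{CKSU} and the $2.376$
announced there without proof.

As a bound on $\omega$, this number is not new. Amanov, van den
Berg, and Zuiddam \cite{ABZ}, Li \cite[Example~2.2]{L}, and
Do\u{g}an, Lysikov, Sakabe, and Walter \cite[Section~1.2]{DLSW}
obtain it by applying OpenAI's separation argument
\cite[Proposition~3.1]{O2} to the tensor of \cite{S87}. These are
the works closest to ours, and they contain the simplest earlier
proofs of $\omega<2.41$ that we know. They combine a border rank
bound, a degeneration that separates blocks, the passage from
degenerations to exact algorithms, and a tool for removing direct
sums (cancellation, the asymptotic sum inequality, or the asymptotic
spectrum). Our proof uses none of these four steps. It also produces
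the group and the three subsets that the theorem of \cite{CKSU}
calls for. We know of no earlier triple product construction
achieving an exponent below $2.37$.

The ingredients have the following origins. The lifting to a wreath
product is from \cite[Section~7]{CKSU}. The use of vectors with
complementary supports is from \cite[Proposition~4.5]{CKSU}, where
it gives exponent $2.48$. The decisive idea is OpenAI's: an
auxiliary index with $O(n)$ values, together with a quadratic
function, separates $n$ blocks and at the same time enlarges each of
them $n$-fold. See \cite[Section~2]{L} for an account of it,
including a discussion of the variant in \cite[Lemma~3.3]{O1} that
only sets variables to zero. Passing to a popular level set and then
appealing to Euclidean geometry goes back to Behrend \cite{B}, and
permuted vectors modulo $2n$ already appear in
\cite[Section~7.2]{CU}. Our contribution is the observation that in
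a wreath product the whole separation argument reduces to one
hyperplane and the Pythagorean theorem.

\paragraph{Outline.}
The remainder of this section fixes notation and recalls the
framework of \cite{CU}. Section~\ref{section:main} states and proves
the main theorem. Section~\ref{section:simultaneous}, which is not
needed for that proof, relates the construction to the simultaneous
product properties of \cite{CKSU}. No result of \cite{CKSU} or of
the 2026 papers is used in any of our proofs.

\subsection{Preliminaries and notation}

We work over $\C$. Let $[n]=\{1,\dots,n\}$, let $\Cyc_m$ be the
additive group of integers modulo $m$, and let $\Symn$ be the
symmetric group on $[n]$. The \emph{support} $\supp x$ of an array
$x$ is the set of positions of its nonzero entries.

For an abelian group $H$, the group $\Symn$ acts on $H^n$ by
$(\pi\cdot h)_i=h_{\pi^{-1}(i)}$. The \emph{wreath product}
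$H^n\rtimes\Symn$ consists of the products $h\pi$ with $h\in H^n$
and $\pi\in\Symn$, multiplied by the rule
$(h\pi)(h'\pi')=(h+\pi\cdot h')\,\pi\pi'$.

For a finite group $G$, the algebra $\C[G]$ is a direct product of
full matrix algebras. Their sizes $d_i$ are the \emph{character
degrees} of $G$, and $\sum_i d_i^2=|G|$. If $G$ has an abelian
subgroup of index $D$, then every $d_i$ is at most $D$. Indeed, an
irreducible representation contains a common eigenvector for the
subgroup, and it is spanned by the images of that vector under $D$
coset representatives. Hence
\begin{equation}\label{eq:degrees}
\sum_i d_i^w\le D^{w-2}|G|\qquad\text{for all $w\ge2$.}
\end{equation}

\subsection{Background}

\begin{definition}[\cite{CU}]
Nonempty subsets $S_1,S_2,S_3$ of a group have the \emph{triple
product property} if, for $s_i,s_i'\in S_i$, the equation
\[
s_1s_1'^{-1}\,s_2s_2'^{-1}\,s_3s_3'^{-1}=1
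\]
holds only when $s_i=s_i'$ for $i=1,2,3$.
\end{definition}

\begin{theorem}[\cite{CU}]\label{theorem:CU}
Let $S_1,S_2,S_3$ have the triple product property in a finite group
$G$ with character degrees $d_i$. Then the inequality
\begin{equation}\label{eq:CU}
\bigl(|S_1||S_2||S_3|\bigr)^{w/3}\le\sum_i d_i^w
\end{equation}
holds for $w=\omega$.
\end{theorem}

We recall the proof for completeness. It uses two textbook facts
about bilinear rank \cite[Chapter~15]{BCS}. The rank of $p\times q$
by $q\times r$ matrix multiplication is at least $(pqr)^{\omega/3}$,
and for each $w>\omega$ there is a constant $M_w$ such that
$d\times d$ matrix multiplication has rank at most $M_wd^w$ for all
$d$.

\begin{proof}
Given matrices $X$ and $Y$ indexed by $S_1\times S_2$ and
$S_2\times S_3$, multiply $\sum X_{s,t}\,s^{-1}t$ by
$\sum Y_{t,u}\,t^{-1}u$ in $\C[G]$. By the triple product property,
the coefficient of $s^{-1}u$ in the result is $(XY)_{s,u}$.
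Comparing ranks gives
\[
\bigl(|S_1||S_2||S_3|\bigr)^{\omega/3}\le M_w\sum_i d_i^w
\]
for $w>\omega$. Apply this to the subsets $S_i^N$ of $G^N$, whose
character degrees are the $N$-fold products of the $d_i$. Taking
$N$-th roots and letting $N\to\infty$ removes $M_w$. Now let $w$
decrease to $\omega$.
\end{proof}

We say that $G$ \emph{achieves exponent} $\gamma$ if it has subsets
with the triple product property for which \eqref{eq:CU} fails for
every $w>\gamma$. By Theorem~\ref{theorem:CU}, such a group proves
$\omega\le\gamma$.

\section{Beating exponent 2.41}\label{section:main}

\begin{theorem}\label{theorem:main}
Let $k\ge1$, $n=2^k$, and $H=\Cyc_4^k\times\Cyc_{2n}$. The wreath
product $G=H^n\rtimes\Symn$ achieves exponent
\[
\gamma_k=\frac{6+8/k}{\log_2 6-3/2^k}.
\]
\end{theorem}

For $k=40$ we get $\gamma_k<6.2/2.584<2.4$, which gives the theorem
of \cite{CKSU}. Letting $k\to\infty$ gives
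$\omega\le 6/\log_2 6<2.3212$.

\subsection{The construction}

We write an element of $H^n$ as a pair consisting of an $n\times k$
array over $\Cyc_4$ and a vector in $\Cyc_{2n}^n$. The group $\Symn$
permutes the rows of the array and the entries of the vector.

Let $P\subseteq[n]\times[k]$ be a set of positions whose $n$ rows
are the $2^k$ different subsets of $[k]$, and let $\overline P$ be
its complement. Let $v=(1,2,\dots,n)\in\Z^n$. On $[n]^n$ the inner
product $\langle z,v\rangle$ takes values in $[n^3]$, so it is
constant on some set $Z\subseteq[n]^n$ with $|Z|\ge n^{n-3}$.
Reading $v$ and the elements of $Z$ modulo $2n$, define subsets of
$H^n$ by
\begin{align*}
A&=\{(x,0):\supp x=P\},\\
B&=\{(y,v):\supp y=\overline P\},\\
C&=\{(0,z):z\in Z\},
\end{align*}
and subsets of $G$ by
\[
S_1=A\,\Symn,\quad S_2=B\,\Symn,\quad S_3=C\,\Symn.
\]
Lemma~\ref{lemma:tpp} below shows that these have the triple product
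property. Given the lemma, the theorem is a matter of counting.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
We have $|A||B|=3^{kn}$ and $|C|\ge n^{n-3}$. The group $G$ has
order $n!\,(2n4^k)^n$, and its abelian subgroup $H^n$ has index
$n!$. If \eqref{eq:CU} holds for some $w\ge2$, then
\eqref{eq:degrees} gives
\[
\bigl((n!)^3\,3^{kn}n^{n-3}\bigr)^{w/3}\le(n!)^{w-1}(2n4^k)^n.
\]
Dividing by $(n!)^w$ and using $n!\ge(n/e)^n$, we get
\begin{equation}\label{eq:count}
\bigl(3^{k}n^{1-3/n}\bigr)^{w/3}\le 2e\cdot4^k.
\end{equation}
Take logarithms to base $2$ and multiply by $3/k$. Since
$(2e)^3<2^8$, this yields $w(\log_2 6-3/n)\le 6+8/k$, that is,
$w\le\gamma_k$. As $\gamma_k>2$, inequality \eqref{eq:CU} fails for
every $w>\gamma_k$.
\end{proof}

\subsection{The triple product property}

\begin{lemma}\label{lemma:tpp}
The subsets $S_1,S_2,S_3$ of $G$ have the triple product property.
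\end{lemma}

\begin{proof}
Suppose that
\[
(a\pi_1a'^{-1})(b\pi_2b'^{-1})(c\pi_3c'^{-1})=1
\]
with $a,a'\in A$, $b,b'\in B$, $c,c'\in C$, and $\pi_i\in\Symn$. We
must show that each of the three factors is $1$. Put $\pi=\pi_1$ and
$\rho=\pi_1\pi_2$. Moving the permutations to the right gives
$\rho\pi_3=1$ and
\begin{equation}\label{eq:key}
(a-c')+\pi\cdot(b-a')+\rho\cdot(c-b')=0.
\end{equation}
It suffices to deduce from \eqref{eq:key} that $\pi=\rho=1$, $a=a'$,
$b=b'$, and $c=c'$. Write $a=(x,0)$, $b=(y,v)$, $c=(0,z)$, and
likewise for the primed elements. The two components of
\eqref{eq:key} are
\begin{align}
x-\rho\cdot y'&=\pi\cdot(x'-y),\label{eq:first}\\
\pi\cdot v+\rho\cdot z&\equiv\rho\cdot v+z'\pmod{2n}.
\label{eq:second}
\end{align}

\emph{Step 1.} The arrays $x'$ and $y$ have complementary supports,
so the right side of \eqref{eq:first} has no zero entry. The left
side vanishes on $\overline P\cap\rho(P)$. Hence
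$\rho(P)\subseteq P$, and since these sets have the same size,
$\rho(P)=P$. The rows of $P$ are distinct, so $\rho=1$.

\emph{Step 2.} Both sides of \eqref{eq:second} have entries in
$[2n]$, so they are equal in $\Z^n$. Because $\rho=1$, this says
that $\pi\cdot v=v+(z'-z)$. By the choice of $Z$, the vector $z'-z$
is orthogonal to $v$, so
\[
\|v\|^2=\|\pi\cdot v\|^2=\|v\|^2+\|z'-z\|^2.
\]
Thus $z=z'$ and $\pi\cdot v=v$. The entries of $v$ are distinct, so
$\pi=1$.

\emph{Step 3.} Equation \eqref{eq:first} now reads $x-x'=y'-y$. The
left side vanishes on $\overline P$ and the right side vanishes on
$P$, so $x=x'$ and $y=y'$.
\end{proof}

This completes the proof of Theorem~\ref{theorem:main}. The two
factors of $H$ play different roles. The arrays determine $\rho$ but
put no restriction on $\pi$. The factor $\Cyc_{2n}$ determines $\pi$
at the price of a single linear condition on $z$, which leaves the
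set $C$ almost as large as $[n]^n$.

\section{The simultaneous product properties}
\label{section:simultaneous}

\subsection{Triple products}

In \cite{CKSU} the exponent $2.41$ is also expressed in terms of
abelian groups alone. Triples $A_i,B_i,C_i$ of subsets of an abelian
group have the \emph{simultaneous triple product property} if
\[
(a-c')+(b-a')+(c-b')=0,
\]
with $a\in A_i$, $c'\in C_i$, $b\in B_j$, $a'\in A_j$,
$c\in C_\ell$, and $b'\in B_\ell$, forces $i=j=\ell$, $a=a'$,
$b=b'$, and $c=c'$. Our construction has this form as well.

\begin{proposition}
The $n!$ triples $\sigma\cdot A$, $\sigma\cdot B$, $\sigma\cdot C$,
for $\sigma\in\Symn$, have the simultaneous triple product property
in $H^n$.
\end{proposition}

\begin{proof}
The equation to be considered is
\[
\sigma_1\cdot(a-c')+\sigma_2\cdot(b-a')+\sigma_3\cdot(c-b')=0,
\]
with $a,a'\in A$, $b,b'\in B$, and $c,c'\in C$. Applying
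$\sigma_1^{-1}$ turns it into \eqref{eq:key}, and Steps 1--3 apply.
\end{proof}

The inequality that \cite[Theorem~5.5]{CKSU} attaches to these
triples is $n!\,(|A||B||C|)^{w/3}\le|H|^n$. It again implies
\eqref{eq:count}, so the exponent is the same in this formulation.

\subsection{Double products}

Following \cite{CKSU}, pairs $A_i,B_i$ of subsets of an abelian
group have the \emph{simultaneous double product property} if
\[
x-y'=x'-y,
\]
with $x\in A_i$, $x'\in A_j$, $y\in B_j$, and $y'\in B_\ell$, forces
$i=\ell$, and forces $x=x'$ and $y=y'$ when $i=j=\ell$. Any such
family can take the place of our arrays.

\begin{proposition}
Suppose that $n\ge2$ pairs $A_i,B_i$ in a finite abelian group $K$
have the simultaneous double product property, and that
$|A_i||B_i|\ge L\ge1$ for all $i$. Then $(nL)^{\omega/3}\le|K|$.
\end{proposition}

\begin{proof}
Take $H=K\times\Cyc_{2n}$, and replace the support conditions in the
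definitions of $A$ and $B$ by $x\in\prod_iA_i$ and $y\in\prod_iB_i$.
Coordinate $i$ of \eqref{eq:first} forces $i=\rho^{-1}(i)$, so
$\rho=1$. Step 2 is unchanged, and Step 3 is the case $i=j=\ell$ of
the hypothesis. Theorem~\ref{theorem:CU} and the count that led to
\eqref{eq:count} now give
\[
\bigl(Ln^{1-3/n}\bigr)^{\omega/3}\le2e|K|.
\]
The $N$-fold Cartesian products of the pairs satisfy the hypothesis
in $K^N$, as one checks coordinate by coordinate. We may therefore
replace $n$, $L$, and $|K|$ by their $N$-th powers. Take $N$-th
roots and let $N\to\infty$.
\end{proof}

With $L=n^\alpha$ and $|K|=n^\beta$, this reads
$\omega\le3\beta/(\alpha+1)$. It is strictly stronger than the bound
$\omega\le(3\beta-2)/\alpha$ of \cite[Section~4]{CKSU} whenever the
latter exceeds $2$, and both give $\omega=2$ in the limit
$\alpha,\beta\to2$ conjectured there.

\end{document}
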